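# A short proof of the Deng–Zhang bound for multivariate isotonic regression, without the critical logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Zhang bounded the $\ell_q$ risk of block estimators in isotonic regression on an arbitrary box of a $d$-dimensional lattice. We give a short proof of their theorem, under the same hypotheses, for every $q\ge1$ and every shape of box. Their multiscale counting argument is replaced by one integration over the range of the regression function. The proof also removes their logarithmic loss at the critical exponents. In particular, the minimax squared risk for bounded monotone functions on a square lattice with $n$ points is of exact order $n^{-1/2}$. The same argument gives their adaptation and variable-selection theorems and their rates for random designs.

## 1. The theorem and earlier work

Let $V=\prod_{j=1}^d\{1,\dots,n_j\}$, ordered coordinatewise, and let $n=|V|$. Fix $q\ge1$ and put $p=\max(q,2)$. We observe
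$$y_z=f(z)+\varepsilon_z,\qquad z\in V.$$
Here $f$ is nondecreasing, and the $\varepsilon_z$ are independent and centred with $\|\varepsilon_z\|_p\le\sigma$. A bar denotes an average over a box $[u,v]=\{z:u\le z\le v\}$. A *block estimator* is any estimator with
$$\max_{u\le x}\min_{v\ge x}\bar y_{[u,v]}\le\hat f(x)\le\min_{v\ge x}\max_{u\le x}\bar y_{[u,v]}.$$

Fix a box $B=[a,b]\subset V$ with side lengths $m_1\ge\dots\ge m_d$ and $N=|B|$ points. Suppose $f(b)-f(a)\le\sigma\Delta$. Define the risk and the edge term by
$$R_q(B)=\frac1N\sum_{x\in B}\mathbb E|\hat f(x)-f(x)|^q,\qquad E_B=\prod_{j=1}^d\frac1{m_j}\sum_{k=1}^{m_j}k^{-q/2}.$$
Put $m_{d+1}=1$ and
$$M_s=m_1\cdots m_s,\qquad t_s=M_s/m_s^s,\qquad s_q=\min\{\lceil 2/(q-1)\rceil,\,d+1\}.$$
Thus $1=t_1\le\dots\le t_{d+1}=N$. Finally, let
$$H(t)=\min\{1,\Delta t^{1/2}(t/M_s)^{1/s}\}\ \text{ on }[t_s,t_{s+1}],\qquad \Pi=H(1)+\int_1^N t^{-q/2}\,dH(t).$$
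We write $\log_+t=\max(1,\log t)$. Constants in $\lesssim$ depend only on $q$ and $d$.

**Theorem A** (Deng and Zhang [3, Theorem 2]). *With a constant that is continuous in $q$ and nondecreasing in $d$,*
$$R_q(B)\le C_{q,d}\,\sigma^q(\Pi+E_B).\tag{1}$$
*Moreover,*
$$\Pi\lesssim\begin{cases}
1,& \Delta\ge m_1,\\
(\Delta/M_s^{1/s})^{qs/(s+2)},& m_{s+1}t_{s+1}^{-1/2}\le\Delta\le m_st_s^{-1/2},\quad 1\le s<s_q,\\
\Lambda\,\Delta/(m_st_s^{(q-1)/2}),&\Delta\le m_st_s^{-1/2},\quad s=s_q\le d.
\end{cases}\tag{2}$$
*Here $\Lambda=\log_+\min\{m_s/m_{s+1},\ m_s(M_s\Delta^2)^{-1/(s+2)}\}$ in the critical case $q=1+2/s$, and $\Lambda=1$ otherwise.*

In [3] the sums in $E_B$ are replaced by the slightly larger integrals $\int_0^{m_j}\max(t,1)^{-q/2}dt$. Theorem A is the main theorem of [3]. The results there on minimaxity, adaptation and variable selection (Theorems 3–5) are deduced from it.

Zhang [11] treated $d=1$. Fokianos, Leucht and Neumann [5] introduced the block estimator and obtained the $L_1$ rate $n^{-1/(d+2)}$ away from the boundary, for random designs. For $d\ge2$, least squares attains the squared risk $n^{-1/d}$ up to logarithmic factors [2, 7, 9]. Han and Zhang [8] developed the pointwise limit theory of the block estimator.

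The only proof of Theorem A that I know is the original one. It bounds the noise by a dyadic covering and then counts, for each window size, the points whose best window is at most that size. The count superimposes three partitions: small blocks, diagonal chains of blocks, and bands between contours of $f$. The top band needs a separate argument, and unequal sides need a further decomposition into lower-dimensional sheets. The counts are then summed over window sizes, which produces $\Lambda$.

## 2. What is new

Given $w:(0,1]\to(0,\infty]$, call a pair $(\theta,\delta)$ *admissible* if $0<\theta\le1$ and $0<\delta\le\min\{\Delta,w(\theta)\}$. Define
$$\Psi(w)=\sup_{(\theta,\delta)\text{ admissible}}\min\{\delta^q,\ \Delta\theta\delta^{q-1}\},\tag{3}$$
with $\Psi(w)=0$ if $\Delta=0$. For the box $B$, put
$$\phi(\theta)=\prod_{j=1}^d\max(1,\theta m_j),\qquad \Psi=\Psi(\phi^{-1/2}).$$
An admissible pair then describes a bump of relative width $\theta$ and height $\sigma\delta$ that cannot be reliably detected. Let
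$$\kappa=6^d\sqrt{p-1},\qquad\gamma_s=\min\{1,qs/(s+2)\}.$$

**Theorem 1.** *Under the hypotheses of Theorem A,*
$$R_q(B)\le 2(1+qd)(2\kappa)^q\,\sigma^q(\Psi+E_B).\tag{4}$$
*Furthermore $\Psi\le\Pi$, and for every $\Delta\ge0$,*
$$\Psi\le1,\qquad \Psi\le\Big(\frac{\Delta}{M_s^{1/s}}\Big)^{\gamma_s}\ \ (1\le s\le d),\qquad \Psi\le\frac{\Delta}{m_st_s^{(q-1)/2}}\ \ (s=s_q\le d).\tag{5}$$

This contains (1), and it gives the three rates in (2) with $\Lambda$ deleted. The new step is Lemma 2 below. It handles all dimensions, exponents and shapes at once, with no partition of the lattice and no sum over scales.

The proof quotes only two classical facts, both for $p\ge2$.

* **Doob's inequality.** A nonnegative submartingale satisfies $\|\max_{k\le L}Y_k\|_p\le2\|Y_L\|_p$.
* **The Marcinkiewicz–Zygmund inequality**, with the constant from [10]. Independent centred real variables satisfy
$$\Big\|\sum_iY_i\Big\|_p^2\le(p-1)\sum_i\|Y_i\|_p^2.\tag{6}$$

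Section 3 is the complete proof of Theorems 1 and A. Sections 4 and 5 give consequences, including a minimax lower bound that matches $\Psi$ for every $\Delta$.

Several ingredients are borrowed. The bias–variance inequality (10) and the use of diagonals come from [3, 5, 11]. Lemma 3 is a standard type of estimate, in the spirit of Hájek and Rényi [6]. Applying Doob's inequality one coordinate at a time is due to Cairoli [1] and is also used in [3]. Integration along the range axis is familiar from the inverse-process method in one dimension [4].

## 3. The proof

By scaling, take $\sigma=1$. Write $Q=[0,1)^d$ and $\mathbf 1=(1,\dots,1)$.

### 3.1. Integrating over the range

**Lemma 2.** *Let $g:Q\to[0,\Delta]$ be nondecreasing. Let $\rho$ be measurable, with $0\le\rho\le\Delta-g$ and*
$$\rho(\xi)\le\max\{g(\xi+\theta\mathbf 1)-g(\xi),\ w(\theta)\}\tag{7}$$
*whenever $\theta>0$ and $\xi,\ \xi+\theta\mathbf 1\in Q$. Then $\int_Q\rho^q\le(1+qd)\Psi(w)$.*

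*Proof.* We may assume $\Delta>0$. For a level $\ell\in[0,\Delta]$, let
$$A_\ell=\{\xi\in Q:\ \Psi(w)^{1/q}<\ell-g(\xi)<\rho(\xi)\}.$$
Since $g+\rho\le\Delta$, at every point of $Q$ we have
$$\rho^q\le\Psi(w)+q\int_0^\Delta(\ell-g)^{q-1}1_{A_\ell}\,d\ell.\tag{8}$$

Suppose that $\xi$ and $\xi+\theta\mathbf 1$ both lie in $A_\ell$, with $\theta>0$. Put $\delta=\ell-g(\xi)$. Then
$$g(\xi+\theta\mathbf 1)-g(\xi)<\delta<\rho(\xi).$$
So (7) forces $\delta<w(\theta)$, and $(\theta,\delta)$ is admissible. As $\delta^q>\Psi(w)$, definition (3) gives
$$\theta\delta^{q-1}\le\Psi(w)/\Delta.$$

Between the two points we have $0<\ell-g\le\delta$. The integral of $(\ell-g)^{q-1}1_{A_\ell}$ along the segment $\xi+t\mathbf 1$, $0\le t\le\theta$, with respect to $dt$, is therefore at most $\Psi(w)/\Delta$. This holds for any two points of $A_\ell$ on a line of direction $\mathbf 1$, so the same bound holds for the whole line.

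The cube is swept out, with Jacobian one, by such lines starting from its $d$ faces $\{\xi_j=0\}$. Each face has area one, so
$$\int_{A_\ell}(\ell-g)^{q-1}\le d\,\Psi(w)/\Delta.$$
Now integrate (8) over $Q$. ∎

### 3.2. The noise

**Lemma 3.** *For $x\le v$ in $V$,*
$$\Big\|\max_{u\le x}|\bar\varepsilon_{[u,v]}|\Big\|_p\le\kappa\,|[x,v]|^{-1/2}.$$

*Proof.* Let $W_1,\dots,W_L$ be independent centred random vectors, and let $|\cdot|$ be the maximum norm. Fix an integer $1\le h\le L$ and put $T_k=\sum_{i\le k}W_i/\max(i,h)$. For $k\ge h$, summation by parts gives
$$\sum_{i\le k}W_i=kT_k-\sum_{i=h}^{k-1}T_i.$$
The norm of this vector is at most $2k\max_i|T_i|$. Since $|T_k|$ is a submartingale, Doob's inequality yields
$$\Big\|\max_{h\le k\le L}\Big|\frac1k\sum_{i\le k}W_i\Big|\,\Big\|_p\le4\,\Big\|\,\Big|\sum_{i\le L}\frac{W_i}{\max(i,h)}\Big|\,\Big\|_p.\tag{9}$$

Number the lattice backwards from $v$. The boxes $[u,v]$ become the boxes $[\mathbf 1,k]$ with $k_j\ge h_j:=v_j-x_j+1$. Apply (9) to the coordinates $j=1,\dots,d$ in turn. At step $j$, the vector $W_i$ is the contribution of the slice $z_j=i$, indexed by the remaining variables $k_{j+1},\dots,k_d$. Different slices are independent. After $d$ steps,
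$$\Big\|\max_{u\le x}|\bar\varepsilon_{[u,v]}|\Big\|_p\le4^d\,\Big\|\sum_z\frac{\varepsilon_z}{\prod_j\max(z_j,h_j)}\Big\|_p.$$
Apply (6), using $\sum_{i\ge1}\max(i,h)^{-2}\le2/h$ and $4\sqrt2<6$. ∎

### 3.3. Proof of the risk bound (4)

For every $v\ge x$, monotonicity of $f$ gives $\hat f(x)\le f(v)+\max_{u\le x}|\bar\varepsilon_{[u,v]}|$. By Lemma 3,
$$e(x):=\|(\hat f(x)-f(x))_+\|_q\le f(v)-f(x)+\kappa|[x,v]|^{-1/2}.\tag{10}$$
For $x\in B$, set
$$r(x)=\min_{v\in[x,b]}\max\{f(v)-f(x),\ |[x,v]|^{-1/2}\},\qquad \rho(x)=\min\{r(x),\ f(b)-f(x)\}.$$
Then $e\le2\kappa r$. If $r(x)>f(b)-f(x)$, the choice $v=b$ shows that $r(x)\le|[x,b]|^{-1/2}$. Hence
$$e(x)^q\le(2\kappa)^q\big(\rho(x)^q+|[x,b]|^{-q/2}\big).$$
The average of $|[x,b]|^{-q/2}$ over $B$ is $E_B$.

Regard $\rho$ and $g=f-f(a)$ as step functions on $Q$, through the map $x(\xi)_j=a_j+\lfloor m_j\xi_j\rfloor$. The $j$th side of $[x(\xi),x(\xi+\theta\mathbf 1)]$ has at least $\max(1,\theta m_j)$ points. So (7) holds with $w=\phi^{-1/2}$. By Lemma 2, the average of $\rho^q$ over $B$ is at most $(1+qd)\Psi$.

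The reflection $(z,y)\mapsto(-z,-y)$ preserves the class of block estimators and the shape of $B$. It gives the same bound for the negative part of the error. This proves (4). ∎

### 3.4. Reading off the rates

Only calculus remains, and we may assume $\Delta>0$. Let $\Psi^+\ge\Psi$ be the supremum (3) with $w=\phi^{-1/2}$ and with the constraint $\delta\le\Delta$ dropped. To compute it we may take $\delta=\phi(\theta)^{-1/2}$ and $\theta\ge1/m_1$.

On $[1/m_s,1/m_{s+1}]$ we have $\phi(\theta)=M_s\theta^s$, which runs through $[t_s,t_{s+1}]$. Substituting $t=\phi(\theta)$ gives
$$\Psi^+=\max_{1\le t\le N}t^{-q/2}H(t)=\max_{1\le t\le N}t^{-q/2}\Big(H(1)+\int_1^tdH\Big)\le\Pi.$$
We prove the three bounds in (5) for $\Psi^+$.

1. The first holds because $\delta\le1$.
2. Put $D=\Delta/M_s^{1/s}$. Since $\delta^2M_s\theta^s\le1$, the minimum in (3) is at most $\min\{\delta^q,D\delta^{q-1-2/s}\}$. If $q\ge1+2/s$, this is at most $D$. Otherwise use the first entry when $\delta\le D^{s/(s+2)}$ and the second entry when not. Either way we get $D^{qs/(s+2)}$.
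3. On $[1/m_s,1/m_{s+1}]$, the function $\theta\phi(\theta)^{-(q-1)/2}$ is proportional to $\theta^{1-s(q-1)/2}$. It increases for $s<s_q$ and does not increase for $s\ge s_q$. Its maximum is therefore at $\theta=1/m_{s_q}$, which gives the third bound.

This proves Theorem 1, and with it (1). ∎

The risk bounds no longer need (2), but we verify it because it is part of Theorem A. Let $I_s=\{t\in[t_s,t_{s+1}]:H(t)<1\}$. On $I_s$ we have $dH\le\frac32H\,dt/t$, and $t^{-q/2}H(t)$ is proportional to $t^\beta$, where $\beta=1/s-(q-1)/2$. If $\beta\ne0$, then $I_s$ contributes at most $3\Psi^+/(2|\beta|)$ to $\Pi$.

If $\beta=0$, then $s=s_q$, and $I_s$ is empty unless $\Delta<m_st_s^{-1/2}$. For $t\in I_s$,
$$(t/t_s)^{1/s}\le\min\{m_s/m_{s+1},\ m_s(M_s\Delta^2)^{-1/(s+2)}\},$$
so the contribution is at most $\frac32s\Lambda\Psi^+$. Since also $H(1)\le\Psi^+$, the three bounds on $\Psi^+$ give (2). This completes the proof of Theorem A. ∎

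## 4. Minimaxity and adaptation

We use the elementary bounds
$$E_B\le1,\qquad E_B\lesssim N^{-\min(1,q/2)}\Big(\prod_j\log_+m_j\Big)^{1\{q=2\}}.\tag{11}$$

### 4.1. Minimaxity

Take $B=V$. Let $\mathcal M$ be the minimax value of $R_q(V)$ over nondecreasing $f$ with range at most $\sigma\Delta$, under $N(0,\sigma^2)$ noise.

**Theorem 4.** *For every lattice and every $\Delta\ge0$, we have $\mathcal M\gtrsim\sigma^q(\Psi+n^{-q/2})$. Consequently, uniformly over this class, block estimators satisfy*
$$R_q(V)\lesssim\mathcal M+\frac{\sigma^q}{n}\Big(\prod_j\log_+n_j\Big)^{1\{q=2\}}.\tag{12}$$
*They also satisfy*
$$R_q(V)\lesssim\sigma^q\min\Big\{1,\ (\Delta n^{-1/d})^{\gamma_d}+n^{-\min(1,q/2)}(\log_+n)^{d\,1\{q=2\}}\Big\}.\tag{13}$$

This is [3, Theorem 3] without its critical logarithms, its lower restriction on $\Delta$ in (12), or its balance condition on the $n_j$ in (13).

*Proof.* Given the lower bound, (12) and (13) follow from (4), (5) and (11). For the lower bound we place independent bits on antichains, as in [2, 3, 7]. Take $\sigma=1$ and fix an admissible pair $(\theta,\delta)$.

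Divide $V$ into cells according to the values of
$$k_j(x)=\lfloor(x_j-1)/\lceil\theta n_j\rceil\rfloor,\qquad j=1,\dots,d.$$
Each cell has at most $2^d\phi(\theta)\le2^d\delta^{-2}$ points. The rank $k(x)=\sum_jk_j(x)$ takes at most $2d/\theta$ values.

Let $I$ consist of the $\lfloor\Delta/\delta\rfloor$ ranks containing the most points, or of all ranks if there are fewer. Since $\delta\le\Delta$, these ranks contain a fraction at least $\min\{1,\Delta\theta/(4d\delta)\}$ of $V$. Give each cell with rank in $I$ an independent fair bit $\omega$, put $\omega=0$ on the other cells, and define
$$f(x)=\delta\big(\#\{i\in I:i<k(x)\}+\omega_{\operatorname{cell}(x)}\big).$$
This function takes values in $[0,\Delta]$. It is nondecreasing, because points $x\le v$ in different cells have $k(x)<k(v)$.

Flipping one bit changes $f$ by $\delta$ on its cell and moves the mean vector by Euclidean distance at most $2^{d/2}$. Even given the other bits, every test of this bit errs with probability at least $c_d=\mathbb P\{N(0,1)>2^{d/2-1}\}$. So at each point of the cell, every estimator errs by at least $\delta/2$ with probability at least $c_d$. Hence
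$$\mathcal M\ge c_d(\delta/2)^q\min\{1,\Delta\theta/(4d\delta)\}.$$
Taking the supremum gives $\mathcal M\gtrsim\Psi$. Testing between the constant functions $0$ and $n^{-1/2}$ gives $\mathcal M\gtrsim n^{-q/2}$. ∎

For example, take a cubic lattice with $d\ge2$, $q=2$ and $\Delta=1$. The pair $(n^{-1/d},1)$ and (5) show that $\Psi=n^{-1/d}$. Thus $\mathcal M\asymp\sigma^2n^{-1/d}$, including when $d=2$, and block estimators attain this rate.

### 4.2. Piecewise constant functions

Suppose $V$ is covered by boxes $B_1,\dots,B_K$, on each of which $f$ is constant. Let $d_k$ be the number of sides of $B_k$ longer than one. Apply (4) with $\Delta=0$ to each box and use (11):
$$R_q(V)\lesssim\frac{\sigma^q}{n}\sum_{k=1}^K|B_k|^{(1-q/2)_+}(\log_+|B_k|)^{d_k1\{q=2\}}.$$
If the boxes are disjoint, put $d_*=\max_kd_k$. Jensen's inequality for the concave functions $t^{(1-q/2)_+}$ and $\log^{d_*}(e^{d_*}+t)$ gives
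$$R_q(V)\lesssim\sigma^q(K/n)^{\min(1,q/2)}\big(\log_+(n/K)\big)^{d_*1\{q=2\}}.$$
Together with $R_q(V)\lesssim\sigma^q$, this is [3, Theorem 4].

### 4.3. Variable selection

Suppose $f$ has range at most $\sigma\Delta$ and depends only on a set $S$ of $s\ge1$ coordinates. Put
$$n_S=\prod_{j\in S}n_j,\qquad F(t)=\prod_{j\notin S}\frac1{n_j}\sum_{k=1}^{n_j}k^{-t/2}.$$

On a sheet where $(x_j)_{j\notin S}$ is fixed, use (10) only with $v_j=n_j$ for $j\notin S$. It becomes the same inequality in dimension $s$, with noise level
$$\tau=\sigma\prod_{j\notin S}(n_j-x_j+1)^{-1/2}.$$
The bound on the positive part in Section 3.3 used nothing about the estimator except (10). So the average of $e^q$ on the sheet is
$$\lesssim\min\{\tau^q,\ \tau^{q-\gamma_s}(\sigma\Delta/n_S^{1/s})^{\gamma_s}+\tau^qE_{\rm sheet}\}.$$
The average of $\tau^t$ over the sheets is $\sigma^tF(t)$, and $F(q)E_{\rm sheet}=E_V$. Averaging and reflecting, we obtain
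$$R_q(V)\lesssim\sigma^q\min\big\{F(q),\ F(q-\gamma_s)(\Delta/n_S^{1/s})^{\gamma_s}+E_V\big\}.$$
For $n_j\asymp n^{1/d}$, this is [3, Theorem 5] without its extra logarithm at $q=1+2/s$.

## 5. Random designs

Let $X_1,\dots,X_n$ be i.i.d. on $[0,1]^d$, with a density between constants $c_1>0$ and $c_2<\infty$. Implied constants may now also depend on $c_1$ and $c_2$. We observe $y_i=f(X_i)+\varepsilon_i$, and the assumptions on the errors hold conditionally on the design.

Let $\nu$ count design points. As in [3], $\hat f(x)$ is any value between
$$\max_{\substack{u\le x\\ \nu[u,\mathbf 1]>0}}\ \min_{\substack{v\ge x\\ \nu[u,v]>0}}\bar y_{[u,v]}\qquad\text{and}\qquad\min_{\substack{v\ge x\\ \nu[\mathbf 0,v]>0}}\ \max_{\substack{u\le x\\ \nu[u,v]>0}}\bar y_{[u,v]}.$$

**Theorem 5.** *Let $B=[a,b]\subset[0,1]^d$ and $N=n\operatorname{vol}B>0$. Put $\Delta=(f(b)-f(a))/\sigma$, $\Delta_0=(f(\mathbf 1)-f(\mathbf 0))/\sigma$ and*
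$$\mathcal E(N)=N^{-\min(1,q/2)}(\log_+N)^{d\,1\{q=2\}+(d-1)1\{q>2\}}.$$
*Then*
$$\frac1{\operatorname{vol}B}\int_B\mathbb E|\hat f-f|^q\lesssim\sigma^q\Big\{(\Delta N^{-1/d})^{\gamma_d}+\Delta^{q+1}N^{-1/d}+(1+\Delta_0^q)\mathcal E(N)\Big\}.$$

*Proof.* Take $\sigma=1$. With empty averages equal to zero, write
$$\mu_{xv}=n\operatorname{vol}[x,v],\qquad Z_{xv}=\max_{u\le x}|\bar\varepsilon_{[u,v]}|,\qquad\psi(t)=\min\{t^{-1/2},t^{-1/(2q)}\}.$$

*Noise.* Suppose $\mu_{xv}>0$. For $i\in\{0,1,\dots\}^d$, let $\Gamma_i=\prod_j[v_j-2^{i_j}(v_j-x_j),v_j]$. Every box $[u,v]$ in $Z_{xv}$ lies between some $\Gamma_i\subset[0,1]^d$ and $\Gamma_{i+\mathbf 1}$. Condition on the design, apply Doob's inequality in each coordinate to the unnormalised sums, and use (6). This gives
$$\|Z_{xv}\|_p\lesssim\sum_{i:\,\Gamma_i\subset[0,1]^d}\Big\|\frac{\nu(\Gamma_{i+\mathbf 1})^{1/2}}{1+\nu(\Gamma_i)}\Big\|_p\lesssim\sum_i(1+2^{i_1+\dots+i_d}\mu_{xv})^{-1/2}\lesssim\psi(\mu_{xv}).$$
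The second step uses Cauchy–Schwarz and the bound $\mathbb E(1+Y)^t\le C_t(1+\mathbb EY)^t$. This bound holds for binomial $Y$ and every real $t$, by Chernoff's inequalities. The third step uses $(1+t)^{-1/2}\le t^{-\alpha}$ for $\alpha=1/2$ and $\alpha=1/(2q)$.

*Pointwise error.* Let $a\le x\le v\le b$ with $\mu_{xv}>0$. Let $v'$ be the first of $v,b$ for which $[x,v']$ contains a design point, and let $v'=\mathbf 1$ if neither does. This choice is allowed in both formulas defining $\hat f$, so $\hat f(x)\le f(v')+Z_{xv'}$.

Now $Z_{xv'}\le Z_{xv}+Z_{xb}+Z_{x\mathbf 1}$, and $[x,v]$ is empty with probability at most $\exp(-c_1\mu_{xv})$. With $c=c_1/q$ and $e(x)=\|(\hat f(x)-f(x))_+\|_q$, we get
$$e(x)\le f(v)-f(x)+C\psi(\mu_{xv})+\Delta\exp(-c\mu_{xv})+\Delta_0\exp(-c\mu_{xb}).\tag{14}$$

*Integration.* Let $\eta(x)=C'(1+\Delta_0)\psi(\mu_{xb})$, with $C'$ so large that $\eta(x)$ dominates the sum of the last three terms of (14) at $v=b$. Then $e(x)-\eta(x)\le f(b)-f(x)$. If $\mu_{xv}\ge1+\Delta$, then $\Delta\exp(-c\mu_{xv})\lesssim\mu_{xv}^{-1/2}$. In that case, for some $C''\ge1$,
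$$e(x)-\eta(x)\le C''\max\{f(v)-f(x),\ \mu_{xv}^{-1/2}\}.$$
Rescale $B$ to the unit cube. Lemma 2 applies to $g=f-f(a)$ and $\rho=(e-\eta)_+/C''$, with
$$w(\theta)=\begin{cases}(N\theta^d)^{-1/2},&N\theta^d\ge1+\Delta,\\ \infty,&\text{otherwise.}\end{cases}$$

Pairs with $w(\theta)<\infty$ contribute at most $(\Delta N^{-1/d})^{\gamma_d}$ to $\Psi(w)$, by item 2 of Section 3.4. The other pairs contribute at most $\Delta^q\min\{1,(1+\Delta)N^{-1/d}\}$. This is at most $2\Delta^{q+1}N^{-1/d}$ if $\Delta\ge1$, and at most $2(\Delta N^{-1/d})^{\gamma_d}$ if $\Delta\le1$.

It remains to average $\eta^q$. For $x$ uniform on $B$, we have $\mu_{xb}=NU$, where $U$ is a product of $d$ independent uniform variables. Thus
$$\mathbb E\,\psi(NU)^q=\frac1{(d-1)!\,N}\int_0^N\min\{t^{-q/2},t^{-1/2}\}\log^{d-1}(N/t)\,dt\lesssim\mathcal E(N).$$
For the last step, use $\psi(t)^q\le t^{-q/2}$ when $q<2$, and split the integral at $\min(1,N)$ when $q\ge2$. Reflection handles the negative part of the error. ∎

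Theorem 5 implies the closed-form rate in [3, Theorem 6], without its critical logarithm. Taking $B=[0,1]^d$ gives [3, Theorem 7]. If $f$ is constant on the interiors of $K\le n$ boxes tiling the cube, apply Theorem 5 to slightly shrunken boxes and pass to the limit. Jensen's inequality, as in Section 4.2, then bounds the integrated risk by $C\sigma^q(1+\Delta_0^q)\mathcal E(n/K)$, which is [3, Theorem 8].

The same bounds hold for the risk at the design points. Conditioning on $X_i=x$ adds one point to every box counted in the proof, so the noise estimate still holds. No box is then empty, and the factor $1+\Delta_0^q$ can be dropped.

**Remark.** In the arXiv version of [3], Theorem 6 also states an integral form of the bound and a uniform bound. I do not claim these two statements, because they fail for very small boxes. For $f=0$, each would bound the left side of Theorem 5 by $C\sigma^q$ for every $B$. Take $d=2$, a uniform design, Gaussian noise and $B=[1-t,1]^2$. With probability tending to one as $t\to0$, we have $\hat f\ge\varepsilon_i$ on $B$ for every maximal design point $X_i$. The number of maximal points tends to infinity in probability with $n$, so no such $C$ exists. This does not affect Theorem A or any of the rates above.
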